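\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\GX{{\mathcal X}}
\newcommand\GY{{\mathcal Y}}
\newcommand\GE{{\mathcal E}}
\newcommand\eps{\varepsilon}
\newcommand\re{\mathop{\rm Re}\nolimits}
\newcommand\im{\mathop{\rm Im}\nolimits}
\newcommand\dist{\mathop{\rm dist}\nolimits}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Best constants and remainder terms near the origin for functional calculus on operator semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ generate a nontrivial quasinilpotent semigroup, and let $F$ be the Laplace transform of a compactly supported complex measure, with $F(0)=0$. We find the best constant in the lower estimate for $\|F(-sA)\|$ near $s=0$: it is the height $\kappa(F)$ of the lowest pass of $|F|$ between $0$ and $+\infty$ in the right half-plane. We also bound $\|F(-sA)\|-\kappa(F)$ from below, on an explicit interval, by the square root of a ratio measuring the growth of the resolvent. This remainder is new for real measures too, and its exponent is optimal. For semigroups that are not quasinilpotent, the same constant governs the existence of spectral projections and the density of the vectors of exponential type.
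\end{abstract}

\section{Introduction}

Let $(T(t))_{t>0}$ be a strongly continuous semigroup on a complex Banach space $\GX$. Throughout, $\mu$ is a nonzero complex measure with compact support in $(0,\infty)$ and $\int d\mu=0$, and
\[
F(z)=\int e^{-zt}\,d\mu(t),\qquad F(-sA)x=\int T(st)x\,d\mu(t)\quad(s>0,\ x\in\GX).
\]
Mokhtari \cite{Mok} showed that a nontrivial quasinilpotent semigroup satisfies $\|T(s)-T(2s)\|>1/4$ for small $s$. Extensions and related estimates are found in \cite{BCEP,Esterle,EM,kalton}, and a survey in \cite{survey}. For general measures the best result we know is that of Chalendar, Esterle and Partington \cite[Thm.~2.5]{CEP}: if $\mu$ is \emph{real}, then every such semigroup satisfies
\begin{equation}\label{eq:old}
\|F(-sA)\|>\max_{x\ge0}|F(x)|\qquad\text{for all sufficiently small }s>0.
\end{equation}
No lower bound for the difference of the two sides is given there. For complex $\mu$, that paper and its sequel on analytic semigroups \cite{CEP2} estimate only the product $F(-sA)\widetilde F(-sA)$, where $\widetilde F(z)=\overline{F(\bar z)}$.

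We shall see that \eqref{eq:old} can fail for complex measures, and that the correct constant is
\begin{equation}\label{eq:kappa}
\kappa=\kappa(F)=\inf_\gamma\ \sup_{z\in\gamma}|F(z)|,
\end{equation}
where $\gamma$ runs over the paths in the closed right half-plane that start at $0$ and along which $\re z\to+\infty$. For real $\mu$ this equals $\max_{x\ge0}|F(x)|$. Our main result, Theorem~\ref{thm:main}, gives
\[
\|F(-sA)\|\ \ge\ \kappa(F)+c\left(\frac{\log M(a/s)}{\log M(b/s)}\right)^{1/2}
\]
for small $s$. Here $M(r)$ is the maximum norm of the resolvent on the disc of radius $r$, and $a,b,c>0$ depend only on $F$. The constant $\kappa(F)$ is best possible for every $F$, even on Hilbert space, and the exponent $1/2$ is best possible already for $T(s)-T(2s)$.

Section~\ref{sec:2} contains these results, together with the best constant for $\limsup_{s\to0}\|F(-sA)\|$ when the resolvent has a given order. In Section~\ref{sec:3} quasinilpotence is dropped; we need no norm continuity there, and we include the case of equality. We do not treat the distributions considered in \cite{CEP}.

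From \cite{CEP} we take the use of Feller's renorming, the resolvent estimate of Lemma~\ref{lem:res}, and the plan of working on a contour where $|F|$ is large, with the resolvent damped by a factor that vanishes at the pass. The main new ingredients are a contour for complex $F$ and the harmonic majorants of Proposition~\ref{prop:discs}.

\medskip
\noindent{\bf Notation:}

The open right half-plane is $\CC_+$, the open disc with centre $z$ and radius $r$ is $D(z,r)$, and $\rho$ is the spectral radius. A semigroup is nontrivial if some $T(t)$ is nonzero. The letter $C$ stands for positive constants that may change from line to line. For the standard facts on extremal length, harmonic measure and conformal mapping used below, see \cite{GM}.

\section{Quasinilpotent semigroups}\label{sec:2}

The semigroup may be unbounded near the origin. We deal with this by the following form of a construction of Feller \cite{feller}.

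\begin{lem}\label{lem:feller}
Let $\omega\ge0$ be such that $\sup_{t\ge1}e^{-\omega t}\|T(t)\|<\infty$. Put $T(0)=I$ and
\[
\GY=\{x\in\GX:\ \lim_{t\to0}T(t)x=x\},\qquad \|x\|_\GY=\sup_{t\ge0}e^{-\omega t}\|T(t)x\|.
\]
Then $\GY$ is a Banach space, on which $(T(t))$ is a $C_0$-semigroup with $\|T(t)\|_\GY\le e^{\omega t}$. For $t>0$, $T(t)$ maps $\GX$ boundedly into $\GY$. Every bounded operator $S$ commuting with the semigroup leaves $\GY$ invariant, and $\|S\|_\GY\le\|S\|$.
\end{lem}

\begin{proof}
The norm $\|x\|_\GY$ is equivalent to the norm of the orbit of $x$ in $C([0,1],\GX)$, and these orbits form a closed subspace. Strong continuity on $\GY$ follows from the uniform continuity of orbits on $[0,2]$. The other assertions follow from the definition and the local boundedness of $\|T(t)\|$ on $(0,\infty)$.
\end{proof}

From now on $A$ is the generator on $\GY$, and norms of resolvents are taken on $\GY$. Since $\|F(-sA)\|_\GY\le\|F(-sA)\|$, lower estimates may be proved on $\GY$. For a $C_0$-semigroup we have $\GY=\GX$ with an equivalent norm, and for a $C_0$-semigroup of contractions (with $\omega=0$) the norm is unchanged.

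If the semigroup is nontrivial and quasinilpotent, we take $\omega=0$. Then $\GY\ne\{0\}$, and $\|T(t)\|$ decays faster than every exponential. Hence
\[
R(z):=(A+zI)^{-1}=-\int_0^\infty e^{zt}T(t)\,dt
\]
is entire, and bounded for $\re z\le0$. It is not constant, because $R(-x)\to0$ as $x\to+\infty$. We put
\begin{equation}\label{eq:M}
M(r)=\max_{|z|\le r}\|R(z)\|\ \le\ \int_0^\infty e^{rt}\min\{1,\|T(t)\|\}\,dt .
\end{equation}

\subsection{Some complex function theory}

The function $F$ is entire and nonconstant, it is bounded on $\overline{\CC_+}$, and it tends to $0$ uniformly as $\re z\to+\infty$. Its zero at the origin is isolated, so $0<\kappa\le\max_{x\ge0}|F(x)|$. Fix $x_0>0$ such that $|F|<\kappa$ on $[0,x_0]$.

\begin{lem}\label{lem:bounded}
The component $G$ of $\{z\in\CC_+:|F(z)|<\kappa\}$ containing $x_0$ is bounded.
\end{lem}

\begin{proof}
Choose $L>x_0$ with $|F|\le\kappa/e$ on $\{\re z\ge L\}$. If $G$ met this half-plane, we could go from $0$ to $x_0$, then within $G$ to the half-plane, and then horizontally to infinity, along a path on which $\sup|F|<\kappa$. Hence $G\subset\{0<\re z<L\}$.

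Suppose that $\im z$ is unbounded above on $G$; the other case is symmetric. For each $n>0$, $G$ contains a simple polygonal arc $\gamma$ that joins the lines $\im z=0$ and $\im z=n$ and otherwise lies strictly between them. Together with $[L,L+in]$ and two horizontal segments, $\gamma$ bounds a quadrilateral of area at most $nL$. Map it conformally onto a rectangle $\{0<x<1,\ |y|<h\}$, so that $\gamma$ corresponds to $x=0$ and $[L,L+in]$ to $x=1$. Comparison of the extremal distances between the horizontal sides gives $2h\ge n^2/(nL)=n/L$.

Let $u$ be the subharmonic function $\log(|F|/\kappa)$, transferred to the closed rectangle. Then $u+x\le0$ on the vertical sides, and $u+x\le K$ on the horizontal sides, where $K>0$ is independent of $n$. The series for the harmonic measure of the horizontal sides gives
\[
u(x,0)\le -x+K\sum_{j\ \rm odd}\frac{4\sin j\pi x}{j\pi\cosh j\pi h}\le -x\Big(1-4K\sum_{j\ge1}\frac1{\cosh j\pi h}\Big).
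\]
For large $n$ this is negative on $(0,1]$. Also $u(0,0)<0$, since $\gamma\subset G$. So $\gamma$ is joined to the line $\re z=L$ by an arc in $\CC_+$ on which $|F|<\kappa$. Thus $G$ meets that line, a contradiction.
\end{proof}

The curve in the next lemma need not be simple.

\begin{lem}\label{lem:curve}
There are a closed piecewise smooth curve $\Gamma\subset\CC\setminus\{0\}$ with winding number $1$ about $0$, a finite set $W\subset\{|w|=\kappa\}$, and $c_0\in(0,1]$ such that
\begin{equation}\label{eq:curve}
\max\{\,|F(z)|-\kappa,\ -\re z\,\}\ge c_0\dist(F(z),W)\qquad(z\in\Gamma).
\end{equation}
If $\mu$ is real, then $\kappa=\max_{x\ge0}|F(x)|$, and we may also arrange that, for some $\delta_0>0$,
\begin{equation}\label{eq:real}
|F(z)|-\kappa\ge c_0\dist(F(z),W)\qquad(z\in\Gamma,\ \re z>-\delta_0).
\end{equation}
\end{lem}

\begin{proof}
Each point $p$ with $|F(p)|=\kappa$ is the centre of a conformal coordinate disc in which $F=F(p)\exp(\zeta^m)$ for some $m\ge1$. In this disc the level set $\{|F|=\kappa\}$ consists of $2m$ radii. The level set meets $i\RR$ in a discrete set, since $|F(iy)|^2-\kappa^2$ is real analytic and not identically zero. Therefore $i\RR\cup\{|F|=\kappa\}$ is a locally finite plane graph, whose vertices can be taken in the level set.

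By Lemma~\ref{lem:bounded}, $G$ is a bounded face of this graph. So the graph contains a Jordan curve surrounding $x_0$, which we orient positively. By compactness we can cut this curve into finitely many arcs with endpoints in the level set, each of one of two kinds:
\begin{enumerate}
\item[(a)] a segment $[p,p']$ of $i\RR$;
\item[(b)] a radial segment of the level set, in the coordinate disc centred at one of its endpoints.
\end{enumerate}
Let $W$ be the set of values of $F$ at all the endpoints.

Replace an arc of kind (a) by the other two sides of the right isosceles triangle in the left half-plane with hypotenuse $[p,p']$. On the new arc $-\re z=2^{-1/2}\dist(z,\{p,p'\})$. Since $F$ is locally Lipschitz, this is at least a constant multiple of $\dist(F(z),W)$.

On an arc of kind (b), $\zeta^m$ describes a segment $[0,i\tau]$ with $\tau$ real and nonzero. Replace this segment by the other two sides of the right isosceles triangle in the right half-plane with hypotenuse $[0,i\tau]$, and lift by the appropriate branch of the $m$th root. The triangle lies in $\overline{D(0,|\tau|)}$, so we stay in the coordinate disc. On the new arc
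\[
|F|-\kappa\ge\kappa\re\zeta^m=2^{-1/2}\kappa\dist(\zeta^m,\{0,i\tau\}),
\]
which again dominates a constant multiple of $\dist(F,W)$.

The resulting curve $\Gamma$ satisfies \eqref{eq:curve}. The deformations take place in $\{\re z\le0\}\cup\{|F|\ge\kappa\}$, so the winding number about $x_0$ is still $1$. Every point of $\Gamma$ has $\re z<0$ or $|F(z)|\ge\kappa$. Thus $\Gamma$ misses $[0,x_0]$, and its winding number about $0$ is also $1$.

Now let $\mu$ be real. Let $|F|$ attain its maximum over $[0,\infty)$ at $\alpha$, and let $m$ be the order of the zero of $F-F(\alpha)$ at $\alpha$. By \cite[Thm.~2.2]{CEP}, applied to $\pm F$, there is a polygonal path from $\alpha$ to a point $iy$, lying in $\{\re z\ge0,\ \im z>0\}$ apart from its initial point, on which $|F(z)|-|F(\alpha)|$ is at least a positive multiple of $|z-\alpha|^m$. Prolong it horizontally to $iy-\delta_0$, with $\delta_0$ so small that this property persists. Add its mirror image in $\RR$, and close the curve by a vertical segment. Every path admitted in \eqref{eq:kappa} meets this curve at a point where $|F|\ge|F(\alpha)|$, so $\kappa=|F(\alpha)|$. Both \eqref{eq:curve} and \eqref{eq:real} hold with $W=\{F(\alpha)\}$.
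\end{proof}

\subsection{The main result}

We shall use the following variant of \cite[Lem.~2.4]{CEP}.

\begin{lem}\label{lem:res}
Let $A$ generate a $C_0$-semigroup with $\|T(t)\|\le e^t$. If $|F(z)|>\rho(F(-A))$, then $A+zI$ is invertible. If $|F(z)|>\|F(-A)\|$ and $|z|\le b$, then
\[
\|(A+zI)^{-1}\|\le\frac{C}{|F(z)|-\|F(-A)\|},
\]
where $C$ depends only on $\mu$ and $b$.
\end{lem}

\begin{proof}
Put $Q(z)=\int\big(\int_0^te^{z(v-t)}T(v)\,dv\big)\,d\mu(t)$, so that $\|Q(z)\|\le C$ for $|z|\le b$. The identity $(A+zI)\int_0^te^{zv}T(v)\,dv=e^{zt}T(t)-I$ gives $(A+zI)Q(z)=F(-A)-F(z)I$. Since $Q(z)$ and $F(-A)$ commute with each other and with $A$, we get $(A+zI)^{-1}=Q(z)(F(-A)-F(z)I)^{-1}$. The Neumann series gives the estimate.
\end{proof}

The central step is the next proposition. If $\|F(-A)\|\le\kappa+\eps$, the growth of the resolvent can reach the origin only through narrow gaps at the passes of $|F|$. We gain a factor $\eps$ on each side of a gap.

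\begin{prop}\label{prop:discs}
There are constants $0<a<b$ and $C_0>0$, depending only on $F$, with the following property. If $A$ generates a $C_0$-semigroup of contractions, has an entire resolvent, and satisfies $\|F(-A)\|\le\kappa+\eps$ for some $\eps>0$, then
\begin{equation}\label{eq:discs}
\log M(a)\le C_0+C_0\,\eps^2\log^+M(b).
\end{equation}
\end{prop}

\begin{proof}
Multiplying $\mu$ by a constant, we may assume that $\kappa=1$. All constants in this proof depend only on $F$. Since $M(a)\le M(b)$, it suffices to treat $\eps\le\eps_0$ for some fixed $\eps_0>0$.

Take $\Gamma$, $c_0$ and $W=\{w_1,\dots,w_N\}$ from Lemma~\ref{lem:curve}, and put
\[
\Delta=\{w:\ \re(w/w_j)<1+2\eps\ \text{ for } j=1,\dots,N\}.
\]
Adding points of the unit circle to $W$ preserves \eqref{eq:curve}. We add enough of them, and take $\eps_0\le1/4$ small enough, to ensure that
\begin{equation}\label{eq:fine}
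\dist(w,W)\le c_0\qquad\text{whenever } w\in\overline\Delta,\ |w|\ge1 .
\end{equation}
Choose $a>0$ so that $\overline{D(0,a)}$ misses $\Gamma$ and $|F|\le1/2$ on it. Choose $b$ so that $\Gamma\subset D(0,b)$ and $F$ takes no value in $W$ on $\{|z|=b\}$. Let $\delta>0$ be smaller than the distance from $W$ to $F(\{|z|=b\})$, and decrease $\eps_0$ so that $4\eps_0/c_0<\delta$.

Write $B=\log^+M(b)$ and
\[
q(z)=\prod_{j=1}^N\Big(1-\frac{F(z)}{w_j}\Big)^2,\qquad v(z)=\log\|q(z)R(z)\|.
\]
Then $v$ is subharmonic, and $v\le C+B$ on $\overline{D(0,b)}$. We estimate $v$ in three steps.

\medskip
1) \emph{If $|z|\le b$ and $\re(F(z)/w_j)=1+2\eps$ for some $j$, then $v(z)\le C$.}

Write $F(z)/w_j=1+2\eps+iy$. Then
\[
|F(z)|-1-\eps\ \ge\ \eps+\frac{y^2}{2|F(z)|}\ \ge\ \frac{4\eps^2+y^2}{C}=\frac{|F(z)-w_j|^2}{C}.
\]
Since $|q(z)|\le C|F(z)-w_j|^2$, the claim follows from Lemma~\ref{lem:res}.

\medskip
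2) \emph{If $|z|<b$, $\re(F(z)/w_j)<1+2\eps$ and $|F(z)-w_j|\le4\eps/c_0$, then $v(z)\le C+C\eps B$.}

Define real functions $\xi,\eta$ by $\xi+i\eta=1+2\eps-F/w_j$, and let
\[
V=\{z\in D(0,b):\ |F(z)-w_j|<\delta,\ \xi(z)>0\},\qquad h=\frac4{\delta^2}\,(4\delta\xi-\xi^2+\eta^2).
\]
The function $h$ is harmonic. On $\overline V$ we have $0\le\xi\le2\delta$, and so $h\ge4\delta^{-2}(\xi^2+\eta^2)$.

By the choice of $\delta$, $\overline V$ does not meet $\{|z|=b\}$. Hence at a point of $\partial V$ either $\xi=0$ or $|F-w_j|=\delta$. In the first case $v\le C$, by step 1. In the second case $|\xi+i\eta|\ge\delta-2\eps\ge\delta/2$, so that $h\ge1$. The maximum principle gives $v\le C+Bh$ on $V$. The points in the claim belong to $V$, and at them $|\xi+i\eta|\le C\eps$, so $h\le C\eps$.

\medskip
3) \emph{We have $v\le C+C\eps^2B$ on $\overline{D(0,a)}$.}

Let $U$ be the component of $\CC\setminus\Gamma$ containing $0$, and put $\Omega=U\cap F^{-1}(\Delta)$. Then $\overline{D(0,a)}\subset\Omega\subset D(0,b)$. The function
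\[
P=\sum_{j=1}^N\re\frac1{1+3\eps-F/w_j}
\]
is harmonic near $\overline\Omega$, and each of its terms is positive there. We show that
\begin{equation}\label{eq:major}
v\le C+C\eps^2BP\qquad\text{on }\partial\Omega.
\end{equation}
Let $z\in\partial\Omega$. If $F(z)\in\partial\Delta$, step 1 applies. Otherwise $z\in\Gamma$ and $F(z)\in\Delta$. Let $w_j$ be a point of $W$ nearest to $F(z)$, and let $d=|F(z)-w_j|$. If $d=0$, then $v(z)=-\infty$. If $-\re z\ge c_0d>0$, then $\|R(z)\|\le1/(c_0d)$ because the semigroup is contractive, and so $v(z)\le C$.

By \eqref{eq:curve}, the remaining case is $|F(z)|-1\ge c_0d$. Then $d\le c_0$ by \eqref{eq:fine}, and
\[
2c_0d\le|F(z)|^2-1=2\re\big(F(z)/w_j-1\big)+d^2\le4\eps+c_0d .
\]
Thus $d\le4\eps/c_0$, and step 2 gives $v(z)\le C+C\eps B$. The number $1+3\eps-F(z)/w_j$ has real part at least $\eps$ and modulus at most $C\eps$, so $P(z)\ge1/(C\eps)$. This proves \eqref{eq:major}.

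By the maximum principle, the inequality \eqref{eq:major} holds throughout $\Omega$. On $\overline{D(0,a)}$ we have $P\le2N$, which proves the claim. There we also have $|q|\ge4^{-N}$, and \eqref{eq:discs} follows.
\end{proof}

\begin{thm}\label{thm:main}
Let $\mu$ be a nonzero complex measure with compact support in $(0,\infty)$ and $\int d\mu=0$, and let $F$ be its Laplace transform. There are constants $0<a<b$ and $c\in(0,1)$, depending only on $F$, such that every nontrivial strongly continuous quasinilpotent semigroup $(T(t))_{t>0}$ on a Banach space satisfies
\[
\|F(-sA)\|\ \ge\ \kappa(F)+c\,\Theta(s)^{1/2}\ >\ \kappa(F)\qquad\text{for}\quad 0<s\le c\,\|A^{-1}\|,
\]
where
\[
\Theta(s)=\frac{\log\big(s^{-1}M(a/s)\big)}{\log\big(s^{-1}M(b/s)\big)}\in(0,1].
\]
If $\mu$ is real, then $\kappa(F)=\max_{x\ge0}|F(x)|$.
\end{thm}

\begin{proof}
We apply Proposition~\ref{prop:discs} to the semigroup $(T(st))_{t\ge0}$ on $\GY$. Its generator is $sA$, and $(sA+zI)^{-1}=s^{-1}R(z/s)$. Let $c=\min\{e^{-2C_0},(2C_0)^{-1/2}\}$. Since $M(r)\ge\|A^{-1}\|$ for all $r$, the condition $s\le c\|A^{-1}\|$ implies that $\log(s^{-1}M(a/s))\ge2C_0$. So \eqref{eq:discs} yields
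\[
\tfrac12\log\big(s^{-1}M(a/s)\big)\le C_0\,\eps^2\log\big(s^{-1}M(b/s)\big),
\]
and hence $\eps\ge c\,\Theta(s)^{1/2}>0$. This holds for every positive $\eps$ with $\eps\ge\|F(-sA)\|-\kappa$, which proves the estimate. The last assertion is part of Lemma~\ref{lem:curve}.
\end{proof}

Adding $\log(1/s)>0$ to the numerator and denominator of a fraction in $(0,1]$ does not decrease it. So
\begin{equation}\label{eq:theta}
\Theta(s)\ge\frac{\log M(a/s)}{\log M(b/s)}\qquad\text{for small }s,
\end{equation}
which gives the form of the theorem stated in the introduction.

\begin{cor}
Assume the hypotheses of Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(i)] If $\log M(2r)=O(\log M(r))$ as $r\to\infty$, then $\liminf_{s\to0}\|F(-sA)\|>\kappa(F)$.
\item[(ii)] If $\|T(t)\|=O(\exp(-t^p))$ as $t\to\infty$, where $p>1$, then there is $c_T>0$ such that $\|F(-sA)\|\ge\kappa(F)+c_T\,s^{1/(2p-2)}$ for small $s$.
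\end{enumerate}
\end{cor}

\begin{proof}
Part (i) follows at once from \eqref{eq:theta}. For (ii), \eqref{eq:M} gives $\log M(r)=O(r^{p/(p-1)})$. Also $R$ is unbounded on $\CC$ but bounded for $\re z\le0$, so $\liminf_{r\to\infty}r^{-1}\log M(r)>0$ by the Phragm\'en--Lindel\"of theorem. Hence $\Theta(s)$ is at least a positive multiple of $s^{1/(p-1)}$.
\end{proof}

For instance, if a nontrivial semigroup has $\|T(t)\|=O(e^{-t^2})$ at infinity, then $\|T(s)-T(2s)\|\ge\frac14+c_T\sqrt s$ near the origin.

For the upper limit at $0$, rays take the place of arbitrary paths. Put
\[
\Phi(\theta)=\sup_{r>0}|F(re^{i\theta})|\qquad(|\theta|\le\pi/2).
\]
By the three lines theorem $\log\Phi$ is convex. It is also lower semicontinuous, and therefore continuous on the closed interval. For $1\le\nu\le\infty$ define
\[
\kappa_\nu(F)=\min_J\ \max_{\theta\in J}\Phi(\theta),
\]
where $J$ runs over the closed subintervals of $[-\pi/2,\pi/2]$ of length $\pi/\nu$. If $\mu$ is real, then $\Phi$ is even, so $\kappa_\nu(F)=\Phi(\pi/2\nu)$. For finite $\nu$ this is strictly larger than $\max_{x\ge0}|F(x)|$, by the maximum principle. The passage from norm bounds to resolvent bounds along a ray in the next proof goes back to Kato \cite{kato}.

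\begin{thm}\label{thm:limsup}
Assume the hypotheses of Theorem~\ref{thm:main}. If the entire function $R$ has order at most $\nu\in[1,\infty]$, then
\[
\limsup_{s\to0}\|F(-sA)\|\ge\kappa_\nu(F).
\]
\end{thm}

\begin{proof}
Suppose that $\|F(-sA)\|\le\beta<\kappa_\nu(F)$ for all small $s$. The set $J=\{\theta:\Phi(\theta)\le\beta\}$ is either empty or a closed interval of length less than $\pi/\nu$. In particular it is empty if $\nu=\infty$.

If $\theta\in[-\pi/2,\pi/2]\setminus J$, choose $r>0$ with $|F(re^{i\theta})|>\beta$. Lemma~\ref{lem:res}, applied to $sA$, gives $\|R(re^{i\theta'}/s)\|\le Cs$ for all small $s$ and all $\theta'$ near $\theta$. Thus $R$ is bounded on a sector about the ray $\arg z=\theta$. It is also bounded for $\re z\le0$. By compactness, either $R$ is bounded on $\CC$, or $\nu<\infty$ and $R$ is bounded outside an open sector of opening less than $\pi/\nu$. In the latter case the Phragm\'en--Lindel\"of theorem again shows that $R$ is bounded. This contradicts Liouville's theorem.
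\end{proof}

\subsection{Sharpness of the estimates}

For differences $T(t)-T(s)$, Esterle \cite{Esterle} gave quasinilpotent examples on Hilbert space that approach the lower bound arbitrarily fast. Thus any remainder term has to depend on the semigroup. Our examples use the classical $H^\infty$ calculus of the truncated shift (see \cite{sarason}).

\begin{lem}\label{lem:model}
Let $\psi:\CC_+\to\CC_+$ be holomorphic, with $\re\psi(w)\to\infty$ uniformly as $\re w\to\infty$. There is a quasinilpotent $C_0$-semigroup of contractions on $L^2(0,1)$ such that:
\begin{enumerate}
\item[(i)] $\|F(-sA)\|\le\sup_{w\in\CC_+}|F(s\psi(w))|$ for all $s>0$;
\item[(ii)] if $\sigma,r>0$ and $|\psi(w)|\ge2r$ for $\re w>\sigma$, then $M(r)\le e^\sigma/r$.
\end{enumerate}
\end{lem}

\begin{proof}
Through the Laplace transform, $g\in H^\infty(\CC_+)$ acts by multiplication on $L^2(0,\infty)$, leaving $L^2(1,\infty)$ invariant. Let $[g]$ be the induced operator on the quotient $L^2(0,1)$. The map $g\mapsto[g]$ is a contractive unital homomorphism, and it takes bounded pointwise convergence to weak operator convergence. Hence $T(t)=[e^{-t\psi}]$ is a $C_0$-semigroup of contractions. By Fubini's theorem $F(-sA)=[F(s\psi)]$, which gives (i).

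Let $E$ be multiplication by $e^{\sigma x}$ on $L^2(0,1)$, and let $\psi_\sigma=\psi(\cdot+\sigma)$. Then $[g]=E[g(\cdot+\sigma)]E^{-1}$, and $\|E\|\,\|E^{-1}\|=e^\sigma$. Therefore $\|T(t)\|\le e^\sigma\exp(-t\inf\re\psi_\sigma)$ for every $\sigma>0$, so the semigroup is quasinilpotent. Moreover $R(z)=E[(z-\psi_\sigma)^{-1}]E^{-1}$ for $\re z<0$. Under the hypothesis of (ii), this identity extends analytically to $D(0,2r)$, and (ii) follows.
\end{proof}

\begin{thm}\label{thm:sharp}
In each of the following statements the semigroup can be taken to be a quasinilpotent $C_0$-semigroup of contractions on $L^2(0,1)$.
\begin{enumerate}
\item[(i)] For every $F$ there is a semigroup with $\liminf_{s\to0}\|F(-sA)\|=\kappa(F)$.
\item[(ii)] For every $F$, $\nu\in[1,\infty]$ and $\eps>0$ there is a semigroup whose resolvent has order at most $\nu$, with $\sup_{s>0}\|F(-sA)\|\le\kappa_\nu(F)+\eps$.
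\item[(iii)] Suppose that $\mu$ is real and that $|F|$ attains its maximum over $[0,\infty)$ at only one point, as for $\mu=\delta_1-\delta_2$. Then there are a semigroup and a sequence $s_j\to0$ such that $\Theta(s_j)\to0$ and
\[
\|F(-s_jA)\|\le\kappa(F)+C\,\Theta(s_j)^{1/2}.
\]
\end{enumerate}
In particular the exponent $1/2$ in Theorem~\ref{thm:main} cannot be lowered, even if $c$ is allowed to depend on the semigroup.
\end{thm}

\begin{proof}
(i) Choose $0<r_0<L$ so that $|F|<\kappa$ on $\overline{D(0,r_0)}$ and on $\{\re z\ge L\}$. Take a nearly optimal path in \eqref{eq:kappa}, stop it when it reaches $\{\re z\ge L\}$, move it slightly to the right, and join its ends to $r_0$ and $L$. In this way we obtain, for each $k$, a polygonal path $\gamma_k\subset\CC_+$ from $r_0$ to $L$ on which $|F|<\kappa+1/k$. Choose $s_k\downarrow0$ inductively so that
\[
\bigcup_{j\le k}s_j^{-1}\gamma_j\subset D(0,r_0/s_{k+1}),\qquad s_{k+1}^{-1}\gamma_{k+1}\subset\{\re z>L/s_k\}.
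\]
Join the paths $s_k^{-1}\gamma_k$ by the segments $[L/s_k,r_0/s_{k+1}]$. Along the resulting path $\re z\to\infty$, and the path lies in
\[
V=\{z\in\CC_+:\ |F(s_kz)|<\kappa+1/k\ \text{ for all }k\}.
\]
This set is open, because on a bounded set all but finitely many of the conditions hold automatically.

Remove the loops from the path and thicken it. We obtain a domain $\Omega\subset V$, bounded by a Jordan curve through $\infty$, in which $\re z\to\infty$ as $z\to\infty$. By Carath\'eodory's theorem, a conformal map $\psi:\CC_+\to\Omega$ with $\psi(\infty)=\infty$ satisfies the hypothesis of Lemma~\ref{lem:model}. Then $\|F(-s_kA)\|\le\kappa+1/k$, and Theorem~\ref{thm:main} gives the reverse inequality for the lower limit.

\medskip
(ii) For $\nu=1$ take $\psi(w)=w$. For $1<\nu<\infty$ take $\psi(w)=e^{i\theta}w^{1/\nu}$, where $|\theta|+\pi/2\nu<\pi/2$. Lemma~\ref{lem:model} gives $M(r)\le\exp((2r)^\nu)/r$ and
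\[
\|F(-sA)\|\le\max\{\Phi(\theta'):|\theta'-\theta|\le\pi/2\nu\}.
\]
As $\Phi$ is continuous, a suitable $\theta$ makes this at most $\kappa_\nu(F)+\eps$. The case $\nu=\infty$ follows because $\kappa_\nu(F)\to\kappa_\infty(F)$ as $\nu\to\infty$.

\medskip
(iii) Let $\alpha$ be the maximum point. Near $\alpha$ there is a conformal coordinate $\zeta$, real and increasing on the real axis, with $F=F(\alpha)\exp(-\zeta^m)$ and $m$ even. Fix a small coordinate disc $H=\{|\zeta|<\delta\}$ with $\overline H\subset\CC_+$. For small $\eps>0$ put
\[
H_\eps=\{|\zeta|<\eps^{1/m}\}\cup\{|\zeta|<\delta,\ |\arg(\pm\zeta)|<\pi/2m\},
\]
a small disc with two opposite sectors attached. On $H_\eps$ we have $|F|\le\kappa e^\eps$.

Choose $\ell>b/a$ so large that $|F|<\kappa$ on $\ell^k\overline H$ for all integers $k\ne0$, and that some vertical line $\re z=y$ strictly separates $\overline H$ from $\ell\overline H$. Let $x_\pm$ be the points where $\zeta=\pm\delta/2$. Let $S$ be an open rectangle whose axis is the segment $(x_+,\ell x_-)$. This segment and its dilates by powers of $\ell$ stay away from $\alpha$. So if $S$ is thin enough, then $|F|<\kappa$ on $\ell^kS$ for all integers $k$, and for large $k_0$ the chain
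\[
\Omega=\bigcup_{k\ge k_0}\ell^k\,(H_{1/k}\cup S)
\]
is a domain bounded by a Jordan curve through $\infty$. Apply Lemma~\ref{lem:model} to a conformal map $\psi:\CC_+\to\Omega$ with $\psi(\infty)=\infty$. We get
\begin{equation}\label{eq:upper}
\|F(-\ell^{-k}A)\|\le\kappa e^{1/k}\qquad(k\ge k_0).
\end{equation}

It remains to bound $M$. The function $u=\re\psi^{-1}$ is positive and harmonic in $\Omega$, and tends to $0$ at each finite boundary point. Put $y_k=\ell^ky$. We estimate the hyperbolic length in $\Omega$ of $[y_{k-1},y_k]$, normalising the metric to be $|dw|/\re w$ on $\CC_+$. Write $\eps=1/k$, and use $\zeta$ as a coordinate on $\ell^kH$.

The part where $|\zeta|\le\frac12\eps^{1/m}$ has bounded length, by comparison with the disc $\{|\zeta|<\eps^{1/m}\}$. Each of the two parts where $\frac12\eps^{1/m}\le|\zeta|\le\delta/2$ has length at most $\log(1/\eps)+C$. Indeed $\zeta^m$ maps each sector onto a half-disc, in which the hyperbolic density along the relevant part of the real radius is $1/x+O(1)$. What is left has a neighbourhood in $\Omega$ whose shape is independent of $k$, so its length is bounded. The total length is at most $2\log k+C$, and Harnack's inequality gives
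\[
u(y_k)\le Ck^2u(y_{k-1}),\qquad\text{so that}\qquad u(y_k)\le C^k(k!)^2 .
\]

By the boundary Harnack inequality in the rectangle $\ell^kS$, we have $u\le Cu(y_k)$ on the vertical cross-section through $y_k$. By the maximum principle the same bound holds on $\Omega\cap\{\re z\le y_k\}$. Thus $|\psi(w)|\ge y_k$ for $\re w>Cu(y_k)$, and Lemma~\ref{lem:model}(ii) gives $\log M(y_k/2)\le C^k(k!)^2$ for large $k$. Shifting $k$ by a fixed amount, we find a constant $C_1$ such that $\log M(a\ell^k)\le C_1^k(k!)^2$ for large $k$.

Since $M(r)\to\infty$, this forces
\[
\log M(a\ell^{k+1})\le2C_1(k+1)^2\log M(a\ell^k)
\]
for infinitely many $k$. For such $k$, the inequality $b<a\ell$ and \eqref{eq:theta} give $\Theta(\ell^{-k})\ge1/(Ck^2)$. With \eqref{eq:upper} this is the required estimate. Finally $\Theta(\ell^{-k})\to0$, by \eqref{eq:upper} and Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
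Suppose that $F'(\alpha)\ne0$ at each of the finitely many points $\alpha$ where $|F|$ attains its maximum over $[0,\infty)$. In the coordinate $\log(F/F(\alpha))$ the set $\{|F|<|F(\alpha)|\}$ is locally a half-disc. Small detours from the real axis therefore show that $\kappa(F)<\max_{x\ge0}|F(x)|$, and \eqref{eq:old} fails by Theorem~\ref{thm:sharp}(i). An example is
\[
F(z)=e^{-z}(1-e^{-z})(1+ie^{-z}),
\]
for which $\im(F'/F)=-e^{-x}/(1+e^{-2x})\ne0$ on $(0,\infty)$. A related failure, for non-quasinilpotent analytic semigroups, is noted in \cite[Sec.~3]{CEP2}.
\end{rem}

\section{The non-quasinilpotent case}\label{sec:3}

Now let $(T(t))_{t>0}$ be any nontrivial strongly continuous semigroup. Take $\GY$ and $A$ as in Lemma~\ref{lem:feller}, with $\omega=0$ if $\sup_{t\ge1}\|T(t)\|<\infty$. Let $\GX_0$ be the closure of $\bigcup_{t>0}T(t)\GX$, which is also the closure of $\GY$ in $\GX$.

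A vector $x\in\GY$ is of \emph{exponential type} if it lies in the domain of every power of $A$ and $\|A^nx\|_\GY=O(r^n)$ for some $r$. Its orbit then extends to an entire function of exponential type. Write $\GE$ for the space of these vectors. For a quasinilpotent semigroup $\rho(A^{-1})=0$, and so $\GE=\{0\}$.

For real measures and eventually norm-continuous semigroups, \cite[Thm.~3.3]{CEP} obtains idempotents in the algebra generated by the semigroup from a strict bound on the spectral radius, and a density statement from a strict bound on the norm. The following counterpart works on the space instead of the algebra. It needs no norm continuity, and its first part allows equality. Integrating a damped resolvent along a curve that touches the spectrum is a classical device; see \cite[Ch.~6]{RR}.

\begin{thm}\label{thm:nonq}
Suppose that $\mu$ is real or that $\sup_{t\ge1}\|T(t)\|<\infty$. Let $(s_k)$ be a sequence of positive numbers tending to $0$.
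\begin{enumerate}
\item[(i)] If $\|F(-s_kA)\|\le\kappa(F)$ for all $k$, then $\GE$ is dense in $\GX_0$.
\item[(ii)] If $\rho(F(-s_kA))<\kappa(F)$ for all $k$, then there are bounded projections $P_n$ on $\GX$, commuting with the semigroup, such that $P_nP_{n+1}=P_{n+1}P_n=P_n$, the semigroup has a bounded generator on each $P_n\GX$, and $\bigcup_nP_n\GX=\GE$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\Gamma$ and $W$ from Lemma~\ref{lem:curve}, satisfying \eqref{eq:real} if $\mu$ is real. We may assume that $s_k\omega\le1$ for all $k$, and also that $s_k\omega\le\delta_0/2$ in the real case. The hypotheses pass from $\GX$ to $\GY$ by Lemma~\ref{lem:feller}, and we work on $\GY$. Write $R_k(z)=(s_kA+zI)^{-1}$, and recall that
\begin{equation}\label{eq:HY}
\|R_k(z)\|\le(-\re z-s_k\omega)^{-1}\qquad(\re z<-s_k\omega).
\end{equation}

(i) Put $q=\prod_{w\in W}(1-F/w)$. Then $q(0)=1$, and $|q|\le C\dist(F,W)$ on $\Gamma$. We combine Lemma~\ref{lem:res} and \eqref{eq:HY} with \eqref{eq:curve} if $\omega=0$, and with \eqref{eq:real} otherwise. This shows that $R_k(z)$ exists at all points of $\Gamma$ except the finitely many where $F(z)\in W$, and that $\|q(z)R_k(z)\|\le C$ independently of $k$ and $z$. So we may define
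\[
J_k=\frac1{2\pi i}\int_\Gamma q(z)R_k(z)\,dz .
\]
Since $A$ is closed and $-s_kAR_k(z)=zR_k(z)-I$, Cauchy's theorem and induction give
\[
(-s_kA)^nJ_k=\frac1{2\pi i}\int_\Gamma z^nq(z)R_k(z)\,dz .
\]
Hence $J_k\GY\subset\GE$. For $x$ in the domain of $A$ we have $zR_k(z)x=x-s_kR_k(z)Ax$, and therefore
\[
J_kx=x-\frac{s_k}{2\pi i}\int_\Gamma\frac{q(z)}zR_k(z)Ax\,dz\ \longrightarrow\ x .
\]
Thus $\GE$ is dense in $\GY$, and consequently in $\GX_0$.

\medskip
(ii) At each point of $\Gamma$, either $|F(z)|\ge\kappa$ or $\re z<-s_k\omega$. By Lemma~\ref{lem:res} and \eqref{eq:HY}, $\Gamma$ misses the spectrum of $-s_kA$. Let $U$ be the component of $\CC\setminus\Gamma$ containing $0$, and choose $a,b>0$ with $D(0,a)\subset U\subset D(0,b)$. Then $\sigma(-A)\cap s_k^{-1}U$ is compact and relatively open in $\sigma(-A)$. Let $\Pi_k$ be its Riesz projection on $\GY$. After passing to a subsequence we may assume that $b/s_k<a/s_{k+1}$, so that these projections increase.

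The operator $A$ is bounded on $\Pi_k\GY$, so $\Pi_k\GY\subset\GE$. Conversely, let $\|A^nx\|_\GY=O(r^n)$, and take $k$ with $a/s_k>r$. The part of $A$ in $\ker\Pi_k$ has an inverse $B_k$ with $\rho(B_k)\le s_k/a<1/r$. Hence $(I-\Pi_k)x=B_k^n(I-\Pi_k)A^nx\to0$ as $n\to\infty$, and $x\in\Pi_k\GY$.

Finally, $T(1)=e^A$ has an inverse $S_k$ on $\Pi_k\GY$, and $T(1)$ maps $\GX$ boundedly into $\GY$. So $P_k=S_k\Pi_kT(1)$ is a bounded projection of $\GX$ onto $\Pi_k\GY$, which extends $\Pi_k$ and commutes with the semigroup. The relations $P_kP_{k+1}=P_{k+1}P_k=P_k$ follow from those for the $\Pi_k$. The two norms are equivalent on $P_k\GX$, because $P_k:\GX\to\GY$ is bounded, so the generator is bounded there.
\end{proof}

\begin{rem}
The constant in (i) cannot be increased for any $F$, since the semigroup of Theorem~\ref{thm:sharp}(i) has $\GE=\{0\}$. For real $\mu$, equality cannot be allowed in (ii). This is shown by the example used in \cite{BCEP,CEP}: multiplication by $x^t$ on the continuous functions on $[0,1]$ vanishing at $0$. There $\|F(-sA)\|=\kappa(F)$ for all $s$, and no nontrivial projection commutes with the semigroup. In accordance with (i), the space $\GE$ of functions vanishing near $0$ is dense.
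\end{rem}

\end{document}
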